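\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\gw}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\bH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bo}{\mathbf 1}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{On the Remainder in the Pair Correlation of Hyperbolic Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelmer and Kontorovich determined the pair correlation of the directions in which a lattice orbit $\G\gw\subset\bH$ is seen from $\gw$, with a small power saving over the main term of size $Q^2$. We extract the contribution of the small eigenvalues and prove two bounds for what remains. For every lattice and every base point, the remainder is $O(Q^{1+\vep})$ in mean square over the radius. For almost every base point it is $O(Q^{5/4+\vep})$ at all radii, which is below the exponent $4/3$ of Selberg's bound in the hyperbolic circle problem.
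\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a lattice $\G$ in $G=\PSL_2(\R)$, and write $V$ for the area of $\G\backslash\bH$. An observer at $\gw\in\bH$ sees the orbit point $\g\gw$ in a direction $\theta_\g\in\R/2\pi\Z$; by convention $\theta_\g=0$ if $\g\gw=\gw$. Order the orbit by $\|\g\|^2=2\cosh d(\gw,\g\gw)$. About $\pi Q^2/V$ elements have $\|\g\|<Q$, so the pairs of directions within $\xi$ mean spacings of each other are counted by
$$
\cN_Q(\xi)=\frac12\#\Big\{(\g,\g')\in\G^2:\ \g\gw\ne\g'\gw,\ \|\g\|,\|\g'\|<Q,\ |\theta_\g-\theta_{\g'}|<\frac{2V\xi}{Q^2}\Big\}.
$$

This quantity was first studied at the elliptic points of the modular group, by Boca, Pa\c sol, Popa and Zaharescu \cite{BPPZ,BPZ}. The general formula conjectured in \cite{BPZ} was proved by Kelmer and Kontorovich \cite{KK}. To state it, put $\ell(M)=d(\gw,M\gw)$ and
$$
R_2(\xi)=\frac1{2\pi}\sum_{M\in\G}\int_0^{V\xi}f_\zeta(\ell(M))\,d\zeta,
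$$
where, with $A=\cosh\ell$ and $B=\sinh\ell$,
\begin{equation}\label{eq:f}
f_\zeta(\ell)=\frac2{\zeta^2}\times
\begin{cases}
\ell,& B\le\zeta,\\
\ell+\log(1+\zeta^2)-2\log(A+\sqrt{B^2-\zeta^2}),&2\sinh\frac\ell2\le\zeta\le B,\\
\ell-\log(A+\sqrt{B^2-\zeta^2}),&\zeta\le2\sinh\frac\ell2.
\end{cases}
\end{equation}
If $\Theta\in(0,\frac12)$ and the non-zero Laplace spectrum lies above $\frac14-\Theta^2$, their theorem reads
\begin{equation}\label{eq:KK}
\cN_Q(\xi)=\frac{\pi Q^2}{V}R_2(\xi)+O\big(Q^{2-(1-2\Theta)/26+\vep}\big).
\end{equation}
Risager and S\"odergren \cite{RS} extended this to all dimensions, with the same rate in the plane. Marklof and Vinogradov \cite{MV} obtained all local statistics, without a rate.

Our subject is the size of the remainder in \eqref{eq:KK}. Let $1=s_0>s_1>\dots>s_J>\frac12$ be such that the $s_j(1-s_j)$ are the distinct eigenvalues below $\frac14$.

\begin{thm}\label{thm:1}
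Let $\G<G$ be any lattice, $\gw\in\bH$ any point, and $\xi>0$. There are constants $\kappa_j(\xi)$, depending also on $\G$ and $\gw$, such that
$$
\cE_Q:=\cN_Q(\xi)-\frac{\pi Q^2}{V}R_2(\xi)-\sum_{j=1}^J\kappa_j(\xi)Q^{2s_j}
$$
satisfies, for every $\vep>0$,
\begin{equation}\label{eq:thm1}
\Big(\frac1Q\int_Q^{2Q}|\cE_t|^2\,dt\Big)^{1/2}\ll Q^{1+\vep}.
\end{equation}
In particular, $\cE_Q\ll Q^{1+\vep}$ outside a set of $Q$ of finite logarithmic measure.
\end{thm}

The second theorem allows no exceptional radii. Given $\xi$, call $\gw$ \emph{regular} if it is not an elliptic fixed point and no $M\in\G$ has $\sinh\ell(M)=V\xi$ or $2\sinh(\ell(M)/2)=V\xi$. The regular points form an open set of full measure.

\begin{thm}\label{thm:2}
Let $\G<G$ be any lattice and $\xi>0$. For almost every base point $\gw$ and every $\vep>0$,
\begin{equation}\label{eq:thm2}
\cE_Q\ll Q^{5/4+\vep}\qquad(Q\to\infty).
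\end{equation}
More precisely, for every closed disc $\Omega$ of regular points,
\begin{equation}\label{eq:thm2L2}
\int_\Omega\ \sup_{Q\le t\le 2Q}|\cE_t|^2\,d\gw\ll Q^{5/2+\vep}.
\end{equation}
\end{thm}

\begin{rmk}
For congruence subgroups of $\PSL_2(\Z)$ one has $2s_j\le1+\frac7{32}<\frac54$ for $j\geq1$, by \cite{KS}. For these groups and almost every $\gw$, the whole error in \eqref{eq:KK} is therefore $O(Q^{5/4+\vep})$.
\end{rmk}

\begin{rmk}
It is useful to compare with the circle problem, which only asks for $\#\{\g:\|\g\|<Q\}$. There Selberg's bound for the remainder is $O(Q^{4/3})$, see \cite[Ch.~12]{Iw}, and the analogue of \eqref{eq:thm1} is due to Chamizo \cite{Ch}. Bir\'o obtained the exponent $5/4$ for a smooth signed average over $\gw$ \cite{B1}, and the exponent $9/7$ for the local square mean when $\G=\PSL_2(\Z)$ \cite{B2}. Chatzakos and Dimakis \cite{CD} reach $Q^{1+\vep}$ when the orbit is fixed and the centre is generic. As they point out, their method does not apply when the centre belongs to the orbit, as it does here.
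\end{rmk}

\begin{rmk}
We expect $\cE_Q\ll Q^{1+\vep}$ for all $\gw$ and all $Q$, but do not prove it; the corresponding statement for the circle problem is open. Nor do we prove a general lower bound. There is, however, a simple obstruction at the exponent $1$. The pairs lying on a common ray from $\gw$ number $O(Q\log Q)$, by \S\ref{sec:vol}, so both theorems remain true if these pairs are left out. If $\gw$ is elliptic of even order, they number $\gg Q$: reflect $\gw$ in any $\g\gw\neq\gw$ with $\|\g\|^2<Q$. In that case the exponent in \eqref{eq:thm1} is optimal for at least one of the two conventions.
\end{rmk}

\subsection{Outline}
As in \cite{BPPZ,KK}, we sort the pairs by $M=\g^{-1}\g'$. After the preparations of \S\ref{sec:prelim}, we cut the count for each $M$ in \S\ref{sec:vol} into sums of the form
\begin{equation}\label{eq:S}
S(L)=\sum_{\g\in\G}\chi(x)\,\bo\{F(x)/L<y\le1\},\qquad x+iy=g^{-1}\g\gw.
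\end{equation}
Here $g\in G$, the function $\chi\ge0$ is smooth and supported in $(-1,1)$, and $F>0$ is smooth on $[-2,2]$. We assume fixed bounds for $\chi$, $\log F$ and each of their derivatives. The element $g$ enters the estimates only through the height $Y=Y(gi)\ge1$ of $gi$ in the cusps, defined in \S\ref{sec:prelim}.

\begin{prop}\label{prop:ms}
We have $S(L)=\sum_{j=0}^J\kappa_jL^{s_j}+E(L)$, where $\kappa_0=V^{-1}\int\chi/F\,dx$, all $\kappa_j\ll Y^{1/2}$, and
$$
\frac1L\int_L^{2L}|E(t)|^2dt\ll YL^{1+\vep}\qquad(L\ge1).
$$
\end{prop}

This is deduced in \S\ref{sec:count} from a bilinear estimate, proved in \S\ref{sec:bil}, for a Dirichlet series of the type studied by Selberg and Good \cite{Go}. The estimate resembles the large sieve inequalities of Deshouillers and Iwaniec \cite{DI}. Its proof combines the thickening argument of Margulis (see \cite{EM}), Ratner's differential equation for matrix coefficients \cite{Ra}, and the use of the resolvent by Goldfeld and Sarnak \cite{GS}.

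For Theorem \ref{thm:2}, the region in \eqref{eq:S} must move with $\gw$. Let $\Omega$ be a closed disc and $\Lambda\ge100$. We say that the data \emph{move at speed $\Lambda$} if $\chi$ is fixed and the following hold for $\gw_0\in\Omega$ and $d(\gw,\gw_0)\le10/\Lambda$.
\begin{itemize}
\item $F(x;\gw)$ is a rational function of $x$ of bounded degree, with coefficients smooth in $\gw$, and $\log F$ has bounded derivatives in $(x,\gw)$.
\item $g(\gw)^{-1}g(\gw_0)$ lies in a sufficiently small fixed neighbourhood of the identity, and its $\gw$-derivatives of order $k$ are $O(\Lambda^k)$.
\end{itemize}

\begin{prop}\label{prop:avg}
If the data move at speed $\Lambda$, then for $L\ge1$, with $Y=Y(g(\gw)i)$,
$$
\int_\Omega\frac{\sup_{t\le L}|E(t)|^2}{\Lambda^{1/2}L^{5/4}Y^{3/4}+LY}\,d\gw\ll L^\vep .
$$
\end{prop}

This is the main step, and occupies \S\ref{sec:avg}. We group the terms of \eqref{eq:S} by the gradient in $\gw$ of $\log(F(x)/y)$. Groups with different gradients are almost orthogonal, as in the work of Fefferman \cite{Fe} and C\'ordoba \cite{Co} on spherical summation. A gradient can be shared by many groups, but such groups carry little mass, and so they can be smoothed more coarsely. The two theorems are assembled in \S\S\ref{sec:thm1}--\ref{sec:thm2}.

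\subsection{Notation}
Throughout, $X=Q^2$ is large, $\zeta=V\xi$, and $s=\sigma+i\tau$. Implied constants may depend on $\G$, $\xi$, $\vep$, and on $\gw$, but are uniform as $\gw$ ranges over a closed disc of regular points. The small number $\vep>0$ may change from line to line. Orbit points are counted with multiplicity.

\section{Preliminary Computations}\label{sec:prelim}

\subsection{Heights}
Choose a $\G$-invariant family of disjoint horodiscs, one at each parabolic fixed point. Put $Y(p)=e^{d}$ if $p$ lies at depth $d$ in one of them, and $Y(p)=1$ otherwise. We use the standard bounds
\begin{equation}\label{eq:Y}
Y(p')\le e^{d(p,p')}Y(p),\qquad \#\{\g:d(p,\g p')\le R\}\ll_R\min(Y(p),Y(p')).
\end{equation}
In particular, every unit disc contains $O(1)$ points $\g\gw$.

\begin{lem}\label{lem:two}
For $R\ge1$ and all $p,p'\in\bH$,
$$\#\{\g:d(p,\g p')\le R\}\ll e^R+Re^{R/2}\big(Y(p)Y(p')\big)^{1/2}.$$
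\end{lem}
\begin{proof}
Apply the pre-trace formula \cite[Thm.~7.4]{Iw} to the indicator of a disc of radius $R+1$, convolved with a fixed smooth radial bump. Its transform at a real spectral parameter $t$ is $O(Re^{R/2}(1+|t|)^{-4})$. The spectral mass at $p$ in $|t|\le T$ is $O(T^2+TY(p))$ by \cite[Prop.~7.2]{Iw}, so these parameters give the second term. An $L^2$-eigenfunction with parameter $s_j$ is $O(Y^{1-s_j})$. It contributes $O(e^{s_jR}(Y(p)Y(p'))^{1-s_j})$, which is at most a weighted geometric mean of the two terms.
\end{proof}

For $M\gw\ne\gw$, put $b=e^{\ell(M)}$, which is bounded away from $1$. Define $g_M\in G$ and $Y_M$ by
$$g_Mi=\gw,\qquad g_M(ib)=M\gw,\qquad Y_M=Y(g_M(i/b)).$$

\begin{lem}\label{lem:YM}
We have $\sum_{M:\,b\le B}Y_M\ll B^{1+\vep}$.
\end{lem}
\begin{proof}
The point $g_M(i/b)$ is the image of $M\gw$ under the half-turn about $\gw$, so a unit disc contains $O(1)$ such points. Comparing the sum with an integral and folding,
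$$
\sum_{b\le B}Y_M^{1-\vep}\ll\int_{\G\backslash\bH}Y(p)^{1-\vep}\,\#\{\g:d(\g\gw,p)\le1+\log B\}\,dp\ll B.
$$
Finally, $Y_M\ll B$ by \eqref{eq:Y}.
\end{proof}

\subsection{Bruhat coordinates}
If $h\in G$ has lower left entry $c\ne0$, put $u=h\infty$ and $v=h^{-1}\infty$, so that
\begin{equation}\label{eq:bruhat}
hz=u-\frac1{c^2(z-v)}.
\end{equation}
Let $g_1,g_2\in G$, with $g_2i$ in a fixed compact set, and let $Y=Y(g_1i)$. From now on $h$ runs over $g_1^{-1}\G g_2$.

\begin{lem}\label{lem:spacing}
Let $C\ge1$, and let $J_1,J_2$ be intervals. Among the $h$ with $c^2\asymp C$ and $u,v\ll1$,
\begin{gather}
\#\{u\in J_1\}\ll1+C|J_1|,\qquad \#\{v\in J_2\}\ll Y(1+C|J_2|),\label{eq:sp1}\\
\#\{u\in J_1,\ v\in J_2\}\ll C|J_1||J_2|+(CY)^{1/2}\log2C.\label{eq:sp2}
\end{gather}
\end{lem}
\begin{proof}
The points $hi$ and $h^{-1}i$ lie within bounded distance of $u+i/C$ and $v+i/C$, so \eqref{eq:sp1} follows from \eqref{eq:Y}. For \eqref{eq:sp2}, we may assume that the intervals lie in a fixed bounded set and, after enlarging them, that $C|J_1||J_2|\ge1$. Let $p_k$ be the point at height $|J_k|$ above the midpoint of $J_k$. By \eqref{eq:bruhat}, $e^{d(p_1,hp_2)}\ll C|J_1||J_2|$. Since $Y(g_1p_1)\ll Y/|J_1|$ and $Y(g_2p_2)\ll1/|J_2|$, Lemma \ref{lem:two} gives the claim.
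\end{proof}

\subsection{The region attached to $M$}
Let $\angle(z)$ be the angle at $z=x+iy$ between the rays to $i$ and $ib$, and put
$$
\cR_b=\Big\{z\ne i:\ |z|^2\le b,\quad \frac{|z|^2+b^2}{by}<X,\quad \angle(z)<\frac{2\zeta}X\Big\}.
$$
The first two inequalities say that $2\cosh d(z,i)\le2\cosh d(z,ib)<X$. Pairs in $\cN_Q(\xi)$ involving the point $\gw$ itself number $O(\log X)$, since the other point is then within bounded distance of a fixed ray. In any other pair let $\g\gw$ be the nearer point, put $M=\g^{-1}\g'$, and apply $g_M^{-1}\g^{-1}$. This gives
\begin{equation}\label{eq:unfold}
\cN_Q(\xi)=\sum_{M\gw\ne\gw}\#\{\g:g_M^{-1}\g\gw\in\cR_b\}+O(\log X),
\end{equation}
where points with $|z|^2=b$ have weight $\frac12$. Set
$$
F_-(x)=\frac{x^2+b^2}{b},\qquad F_+(x)=\frac{\zeta(x^2+1)(x^2+b^2)}{|x|(b^2-1)}.
$$

\begin{lem}\label{lem:region}
Every $z\in\cR_b$ satisfies $|z|\ll1$, $y>b/X$ and $|x|y\ll1/X$. For any $z$ with $0<|x|\ll1$ and $y\le X^{-1/2}$,
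\begin{equation}\label{eq:approx}
\frac{|z|^2+b^2}{by}=\frac{F_-(x)}{y}\big(1+O(X^{-1})\big),\qquad
\angle(z)=\frac{2\zeta y}{F_+(x)}\big(1+O(X^{-1})\big).
\end{equation}
\end{lem}
\begin{proof}
The direction from $z$ to $ia$ is $\arg\frac{ia-z}{ia-\bar z}=\arg(z^2+a^2)$. Hence $\angle(z)$ is the absolute value of the argument of
$$
(z^2+1)(\bar z^2+b^2)=(|z|^2-1)(|z|^2-b^2)+2(b^2+1)x^2+2ixy(b^2-1).
$$
This gives \eqref{eq:approx}. On $\cR_b$ it also gives $X^{-1}\gg\sin\angle(z)\gg|x|y/(1+|z|^2)$. As $(1+|z|^2)/y<X$, we get $|x|\ll1$. The real part above is positive and $b^2-|z|^2\gg b^2$, so $|z|\ll1$. The remaining assertions follow.
\end{proof}

\begin{lem}\label{lem:thin}
The points with $y>X^{-1/2}$ contribute $O(X^{1/2}\log X)$ to \eqref{eq:unfold}.
\end{lem}
\begin{proof}
Consider dyadic ranges $y\asymp1/A$ and $b\asymp B$, where $AB\ll X$. Since $|x|\ll y$, each of the $O(B)$ choices of $M$ leaves $O(1)$ choices of $\g$.

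On the other hand, $\|\g\|^2\asymp A$ allows $O(A)$ choices of $\g$. Given $\g$, the point $M\gw$ is within bounded distance of the geodesic through $\g\gw$ and $\gw$, because $\sinh d(z,ib)\sin\angle(z)\ll1$. Its distance from $\gw$ is $\log B+O(1)$, which leaves $O(1)$ choices of $M$. Summing $\min(A,B)$ completes the proof.
\end{proof}

\section{Volumes and a Decomposition of the Count}\label{sec:vol}

By Lemma \ref{lem:region}, the rest of $\cR_b$ is close to the region $F_-(x)<Xy<F_+(x)$ over
$$
I_b=\{0<|x|<\sqrt b:F_-(x)<F_+(x)\}=\{0<|x|<\sqrt b:2|x|\sinh\ell<\zeta(1+x^2)\}.
$$
For $\zeta\le\sinh\ell$ put $x_\pm=(\sinh\ell\pm\sqrt{\sinh^2\ell-\zeta^2})/\zeta$. The positive half of $I_b$ is
\begin{equation}\label{eq:I}
\begin{cases}
(0,\sqrt b),&\sinh\ell<\zeta,\\
(0,x_-)\cup(x_+,\sqrt b),&2\sinh\frac\ell2<\zeta\le\sinh\ell,\\
(0,x_-),&\zeta\le2\sinh\frac\ell2.
\end{cases}
\end{equation}
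The last case holds for all but finitely many $M$. Thus each component of $I_b$ has length $\asymp1/b$ and lies in $|x|\ll1/b$.

\begin{lem}\label{lem:vol}
We have $\int_{I_b}(F_-^{-1}-F_+^{-1})\,dx=\frac12\int_0^\zeta f_t(\ell)\,dt$.
\end{lem}
\begin{proof}
The left side tends to $0$ with $\zeta$. Its integrand vanishes at $x_\pm$, so its $\zeta$-derivative is
$$
\frac1\zeta\int_{I_b}\frac{dx}{F_+}=-\frac1{\zeta^2}\int_{I_b\cap(0,\infty)}d\log\frac{x^2+b^2}{b(x^2+1)}.
$$
The last fraction equals $e^\ell$ at $0$, equals $1$ at $\sqrt b$, and equals $\cosh\ell\mp\sqrt{\sinh^2\ell-\zeta^2}$ at $x_\pm$. These last two values have product $1+\zeta^2$. Now compare \eqref{eq:I} with \eqref{eq:f}.
\end{proof}

Fix a smooth Whitney partition of unity on $(0,1)$, and carry it by an affine map to each component of each $I_b$. Its members have the form $\chi((x-x_*)/r)$, with $\chi$ as in \eqref{eq:S} and $3r\le\operatorname{dist}(x_*,\partial I_b)\ll r$. For each $M$, there are $O(1)$ members with $r$ in a given dyadic range.

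A \emph{piece} $P$ consists of $M$ and one such member. To it we attach
$$
gz=g_M(x_*+rz),\qquad \lambda_\pm\asymp r/F_\pm(x_*),\qquad F(x)=\lambda_\pm F_\pm(x_*+rx)/r .
$$
For each sign these data define a sum \eqref{eq:S}, which we call $S_P^\pm$. Since $F_+>F_-\ge b$ on $I_b$, and by \eqref{eq:Y},
\begin{equation}\label{eq:piece}
r\ll1/b,\qquad\lambda_\pm\ll r/b,\qquad Y_P:=Y(gi)\ll Y_M/(br).
\end{equation}
Lemma \ref{lem:YM} therefore gives
\begin{equation}\label{eq:conv}
\sum_{P,\pm}Y_P^{1/2}\lambda_\pm^{\sigma}\ll_\sigma\sum_MY_M^{1/2}b^{-2\sigma}\ll_\sigma1\qquad(\sigma>\tfrac12).
\end{equation}
Let $\sum'$ denote a sum over the $O(X^{1/2}\log X)$ pieces with $b<X^{1/2}$ and $r>1/X$.

\begin{lem}\label{lem:dec}
There is a constant $C$ such that, up to an error $O(X^{1/2}\log X)$, the number $\cN_Q(\xi)$ lies between the two sums
$$
\sideset{}{'}\sum_P\Big(S_P^-\big(\lambda_-(X\pm C)\big)-S_P^+\big(\lambda_+(X\mp C)\big)\Big).
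$$
\end{lem}
\begin{proof}
By Lemma \ref{lem:thin}, we may replace $\cR_b$ by its part $\cR_b'$ in $y\le X^{-1/2}$. This is empty unless $b<X^{1/2}$. For each of these $O(X^{1/2})$ elements $M$, we may ignore a set covered by $O(\log X)$ unit discs. One such set consists of the points with $1/X\le y\ll1$ and $\operatorname{dist}(x,\partial I_b)\ll y$. It includes those with $x=0$.

At any other point of $\cR_b'$ with $x\notin I_b$, \eqref{eq:approx} forces $y\asymp b/X$ and
$$\zeta(1+x^2)-2|x|\sinh\ell\ll1/X.$$
For large $b$ such points lie in $O(1)$ unit discs. For each of the $O(1)$ remaining $M$, they lie over $O(1)$ intervals of length $O(X^{-1/2})$, hence in $O(X^{1/2})$ unit discs.

Finally, let $x\in I_b$ and $y\le\eta\operatorname{dist}(x,\partial I_b)$, with $\eta$ a small constant. Then $|z|^2<b$, and $y\le r$ for every member of the partition not vanishing at $x$. Also $y\le2F_+(x)/X$ implies $y\le X^{-1/2}$, because $F_+\ll1/|x|$ and $y\le\eta|x|$. So by \eqref{eq:approx}, the indicator of $\cR_b'$ lies between the two functions
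$$\bo\{y>F_-(x)/(X\pm C)\}-\bo\{y>F_+(x)/(X\mp C)\}.$$
Insert the partition of unity, and note that the sums with $r\le1/X$ are empty.
\end{proof}

\section{A Bilinear Estimate}\label{sec:bil}

Keep $g_1,g_2,Y$ as in Lemma \ref{lem:spacing}. For smooth $\alpha,\beta$ supported in $[-2,2]$, put
$$
Z(s;\alpha,\beta)=\sum_{h:\ c^2\ge1}\frac{\alpha(u)\beta(v)}{|c|^{2s}},\qquad
\|\alpha\|_N=\sum_{k=0}^2N^{-k}\|\alpha^{(k)}\|_{L^2}.
$$
The series converges absolutely for $\sigma>1$, by \eqref{eq:sp1}.

\begin{prop}\label{prop:bil}
The function $Z(s;\alpha,\beta)$ continues meromorphically to $\sigma>\frac12$, with at most simple poles at the $s_j$ and no others. Its residue at $1$ is $(\pi V)^{-1}\int\alpha\int\beta$. Suppose that $\frac12+\vep\le\sigma\le\frac32$ and $|s-s_j|\ge\vep$ for all $j$. Then for $N\ge1+|s|$ and $C_0=N^2/|s|$,
\begin{equation}\label{eq:bil}
Z(s;\alpha,\beta)-\sum_{1\le c^2<C_0}\frac{\alpha(u)\beta(v)}{|c|^{2s}}\ll Y^{1/2}C_0^{1-\sigma}\|\alpha\|_N\|\beta\|_N .
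\end{equation}
\end{prop}

\begin{proof}
Let
$n_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$,
$\bar n_y=\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$,
$a_r=\operatorname{diag}(e^{r/2},e^{-r/2})$ and
$w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
We use the Haar measure $dg=e^{-r}dx\,dr\,dy$ for $g=n_xa_r\bar n_y$, which gives $\G\backslash G$ the volume $\pi V$. Fix a smooth $\vartheta$ of integral $1$, supported in $[-\frac12,\frac12]$, and set
$$
\psi_1(n_xa_r\bar n_y)=\alpha(x)e^{sr}\vartheta(r)\vartheta(y),\qquad
\psi_2(n_xa_r\bar n_y)=\beta(x)e^{sr}\vartheta(r)\vartheta(y).
$$
With $\Psi_k(g)=\sum_\g\psi_k(g_k^{-1}\g g)$ and $R_0=\log C_0$, consider
\begin{gather*}
\cC(R)=\int_{\G\backslash G}\Psi_1(ga_{-R}w^{-1})\Psi_2(g)\,dg=\sum_h\int_G\psi_1(hga_{-R}w^{-1})\psi_2(g)\,dg,\\
\mathcal I(s)=\int_{R_0}^\infty e^{(1-s)R}\,\cC(R)\,dR .
\end{gather*}
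We regard $R_0\ge0$ as fixed while continuing in $s$, and use its value only in the estimates.

\emph{Step 1: comparison with $Z$.}
Fix $h$ and put $e^t=c^2$. Write $g=n_{x'}a_{r'}\bar n_{y'}$ and $hga_{-R}w^{-1}=n_xa_r\bar n_y$. Multiplying out, with $D=1+yy'e^{-R}$,
$$
t=R-r-r'+2\log D,\qquad u=x+y'e^{r-R}/D,\qquad v=x'+ye^{r'-R}/D.
$$
Thus $R=t+O(1)$ on the support. Let $\alpha^*(u)$ denote the supremum of $|\alpha|+N^{-1}|\alpha'|$ over an $O(e^{-t})$-neighbourhood of $u$, and define $\beta^*(v)$ likewise.

If $t-R_0$ exceeds a large constant, we may take $r,r',y,y'$ as the variables of integration, and $dg\,dR=e^{-R}(1+O(e^{-t}))\,dr\,dr'dy\,dy'$. The contribution of $h$ to $\mathcal I(s)$ is then
$$
e^{-st}\big(\alpha(u)\beta(v)+O(Ne^{-t}\alpha^*(u)\beta^*(v))\big).
$$
Any other $h$ that contributes has $e^t\asymp C_0$, and contributes $O(e^{-\sigma t}\alpha^*(u)\beta^*(v))$.

For $C\gg N$, Sobolev's inequality on intervals of length $1/C$, the Cauchy--Schwarz inequality and \eqref{eq:sp1} give
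$$
\sum_{c^2\asymp C}\alpha^*(u)\beta^*(v)\ll CY^{1/2}\|\alpha\|_N\|\beta\|_N.
$$
So the left side of \eqref{eq:bil} differs from $\mathcal I(s)$ by a function holomorphic in $\sigma>0$. Since $N\le C_0$, this function obeys the bound \eqref{eq:bil}.

\emph{Step 2: continuation of $\mathcal I$.}
Let $\pi$ be the right regular representation, and let $(\cdot,\cdot)$ be the bilinear integration pairing on $L^2(\G\backslash G)$. Let $\mathsf H,\mathsf E,\mathsf F$ generate $a_r,n_x,\bar n_y$. The Casimir operator $\cD=\mathsf H^2-\mathsf H+\mathsf{EF}$ is self-adjoint and commutes with $\pi$. By the classification of unitary representations, its spectrum in $(-\frac14,2)$ consists of the numbers $s_j(s_j-1)$. Also $\operatorname{Im}s(s-1)=(2\sigma-1)\tau$. Hence $(\cD-s(s-1))^{-1}$ is meromorphic in $\frac12<\sigma<2$, with simple poles at the $s_j$, and has norm $O(|s|^{-1})$ in the range of the proposition.

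Put $\Psi=\pi(w^{-1})\Psi_1$, $\Psi_3=(\cD-s(s-1))^{-1}\Psi_2$ and $\phi(R)=(\pi(a_{-R})\Psi,\Psi_3)$. Since $\mathsf F\pi(a_{-R})=e^{-R}\pi(a_{-R})\mathsf F$, we have
$$
\cC(R)=\phi''+\phi'-s(s-1)\phi-e^{-R}\big(\pi(a_{-R})\mathsf F\Psi,\mathsf E\Psi_3\big).
$$
After multiplication by $e^{(1-s)R}$, the first three terms form the derivative of $e^{(1-s)R}(\phi'+s\phi)$. For $1<\sigma<2$ it follows that
$$
\mathcal I(s)=-e^{(1-s)R_0}(\phi'+s\phi)(R_0)-\int_{R_0}^\infty e^{-sR}\big(\pi(a_{-R})\mathsf F\Psi,\mathsf E\Psi_3\big)\,dR.
$$
This provides the continuation.

By \eqref{eq:Y} and Cauchy--Schwarz, $\|\Psi_1\|_2\ll Y^{1/2}\|\alpha\|_N$ and $\|\Psi_2\|_2\ll\|\beta\|_N$. Applying $\mathsf E$ or $\mathsf F$ multiplies these bounds by $N$. Applying $\mathsf H$ multiplies them only by $|s|$, because right translation by $a_r$ does not change $x$. Therefore
$$
\mathcal I(s)\ll Y^{1/2}\big(C_0^{1-\sigma}+N^2|s|^{-1}C_0^{-\sigma}\big)\|\alpha\|_N\|\beta\|_N,
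$$
which proves \eqref{eq:bil}. Finally, mixing of the geodesic flow gives $\cC(R)\to(\pi V)^{-1}\int\psi_1\int\psi_2$. At $s=1$ these integrals are $\int\alpha$ and $\int\beta$, and the residue follows.
\end{proof}

\section{From the Dirichlet Series to the Counts}\label{sec:count}

In this section we prove Proposition \ref{prop:ms}. We work in a frame which need only be close to $g$, so that in \S\ref{sec:avg} it can be kept fixed while $\gw$ moves.

Let $g_1\in G$ be such that $m=g^{-1}g_1$ is close to the identity, and let $d(\gw,\gw_0)\le1$. Choose a bounded number of pairs $(g_2,\beta)$, with $g_2i=\gw_0$ and $\beta\ge0$ smooth and supported in $[-\frac1{10},\frac1{10}]$, such that the functions $\beta\circ g_2^{-1}$ sum to $1$ on $\partial\bH$. For each pair put $z=g_2^{-1}\gw$ and
$$
\alpha(u)=\chi(mu),\qquad\Phi_1(u)=\log\frac{F(mu)}{m'(u)},\qquad\Phi_2(v)=\log\frac{|z-v|^2}{\operatorname{Im}z},
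$$
where $|u|\le\frac74$. Define
\begin{equation}\label{eq:St}
\widetilde S(L)=\sum_{c^2\ge1}\alpha(u)\beta(v)\,\bo\{c^2e^{\Phi_1(u)+\Phi_2(v)}<L\}.
\end{equation}

Insert the partition of unity into \eqref{eq:S}, evaluated at $\g^{-1}g_1\infty=g_2v$. We have $x+iy=mhz$. By \eqref{eq:bruhat}, apart from $O(1)$ terms,
$$
x=mu+O(c^{-2}),\qquad F(x)/y=c^2e^{\Phi_1(u)+\Phi_2(v)}+O(1).
$$
Hence there is a constant $C$ such that, for $L\ge2C$,
\begin{equation}\label{eq:sandwich}
\sum_{(g_2,\beta)}\widetilde S(L-C)-O(\log L)\le S(L)\le\sum_{(g_2,\beta)}\widetilde S(L+C)+O(\log L).
\end{equation}
For bounded $L$ we simply have $S(L)\ll1$.

The Dirichlet series of \eqref{eq:St} is $Z(s)=Z(s;\alpha e^{-s\Phi_1},\beta e^{-s\Phi_2})$. We apply Proposition \ref{prop:bil} with $N=1+|s|$, and bound the terms with $c^2<C_0\asymp|s|$ by \eqref{eq:sp1}. This shows that $Z$ has polynomial growth, and that
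\begin{equation}\label{eq:Zbd}
\tilde\kappa_j:=\operatorname*{Res}_{s=s_j}\frac{Z(s)}s\ll Y^{1/2},\qquad
Z(s)\ll Y^{1/2}|s|^{1/2-\vep}\quad\text{on }\sigma=\sigma_0:=\tfrac12+\vep.
\end{equation}
Put $\widetilde E(L)=\widetilde S(L)-\sum_j\tilde\kappa_jL^{s_j}$.

Fix a smooth $\varphi\ge0$ of integral $1$, supported in $[0,1]$, and let $\hat\varphi(s)=\int\varphi(x)e^{sx}dx$. For $T\ge1$ and $t>0$, Mellin inversion and a contour shift give
\begin{equation}\label{eq:perron}
\int\varphi(x)\widetilde S(te^{\pm x/T})\,dx=\sum_j\tilde\kappa_j\,\hat\varphi\Big(\!\pm\frac{s_j}T\Big)t^{s_j}+\frac1{2\pi i}\int_{(\sigma_0)}Z(s)\,\hat\varphi\Big(\!\pm\frac sT\Big)\frac{t^s}{s}\,ds.
\end{equation}
By monotonicity, $\widetilde S(t)$ lies between the two left sides.

\begin{proof}[Proof of Proposition \ref{prop:ms}]
Apply Plancherel's theorem to the last term of \eqref{eq:perron}, and let $T\to\infty$. By Fatou's lemma and \eqref{eq:Zbd},
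$$
\int_0^\infty|\widetilde E(t)|^2\frac{dt}{t^{1+2\sigma_0}}\ll\int_{(\sigma_0)}\Big|\frac{Z(s)}s\Big|^2d\tau\ll Y.
$$
The mean square bound now follows from \eqref{eq:sandwich}, with $\kappa_j=\sum_{(g_2,\beta)}\tilde\kappa_j$. This bound determines the $\kappa_j$, so they do not depend on the auxiliary choices. Lastly, $\int\alpha e^{-\Phi_1}du=\int\chi/F\,dx$, while $\sum\int\beta e^{-\Phi_2}dv=\pi$ is the total mass of the Poisson kernel. This gives the value of $\kappa_0$.
\end{proof}

We record two further consequences of \eqref{eq:perron}. Take $T=1$ and $t=L,2L,\dots,2^JL$, and invert a Vandermonde matrix. This yields
\begin{equation}\label{eq:res}
\sum_j|\tilde\kappa_j|L^{s_j}\ll\widetilde S(2^JeL)+L^{\sigma_0}\int_{(\sigma_0)}\frac{|Z(s)|}{|s|^{2}}\,d\tau .
\end{equation}
As $\widetilde S(L)\ll L$ and $\hat\varphi(\pm s_j/T)=1+O(1/T)$, it follows that for all $L,T\ge1$,
\begin{equation}\label{eq:selberg}
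\sup_{t\le L}|\widetilde E(t)|\ll L^\vep\big(L/T+(LYT)^{1/2}\big).
\end{equation}
The best choice of $T$ in \eqref{eq:selberg} gives Selberg's exponent $\frac23$ in $L$.

\section{Averaging over the Base Point}\label{sec:avg}

We now prove Proposition \ref{prop:avg}. On a disc of radius $1/\Lambda$ centred in $\Omega$, the height $Y$ varies by a bounded factor, so we treat it as constant. Put
\begin{equation}\label{eq:K}
K=\Lambda^{1/4}(L/Y)^{1/8},\qquad\delta=\frac\Lambda K,\qquad \mathcal B=K(LY)^{1/2}=\frac{\delta L}{K^2}.
\end{equation}
Then $\mathcal B^2=\Lambda^{1/2}L^{5/4}Y^{3/4}$. If $\delta\ge\frac1{10}$, the required bound holds pointwise, by \eqref{eq:sandwich} and \eqref{eq:selberg} with $T=\max(1,K^2)$. So assume $\delta<\frac1{10}$, and note that $\log(1/\delta)\ll\log L$.

Fix $\gw_0\in\Omega$ and use \S\ref{sec:count} with $g_1=g(\gw_0)$. The set of $h$ is now independent of $\gw$, while $\alpha,\Phi_1,\Phi_2$ depend on $z=g_2^{-1}\gw$, which we regard as a point of $\R^2$. Derivatives of $\alpha$ and $\Phi_1$ of order $k$ in $z$, and of any fixed order in $u$, are $O(\Lambda^k)$. All derivatives of $\Phi_2$ are bounded.

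Let $D$ be the disc $|z-i|\le1/(\Lambda K)$, and let $\|\cdot\|_D$ be the root mean square over $D$. By \eqref{eq:sandwich} and a covering argument, it suffices to show that
\begin{equation}\label{eq:goal}
\Big\|\sup_{t\le L}|\widetilde E(t)|\Big\|_D\ll L^\vep\mathcal B.
\end{equation}

\subsection{Cells and their multiplicities}
Let $\mathbf a(u)$ and $\mathbf n(v)$ be the $z$-gradients of $\Phi_1$ and $\Phi_2$ at $z=i$. On the concentric disc $3D$ these gradients vary by $O(\Lambda^2/(\Lambda K))=O(\delta)$. Explicitly,
$$\mathbf n(v)=\frac{(-2v,\,1-v^2)}{1+v^2},$$
so $\mathbf n$ runs along the unit circle. The coordinates of $\mathbf a$ are rational functions of bounded degree, of size $O(\Lambda)$. Hence $[-\frac74,\frac74]$ splits into $O(1)$ intervals on which both coordinates are monotone.

For $p\in\Z^2$ let $U_p=\{|u|\le\frac74:|\mathbf a(u)-\delta p|_\infty\le\delta\}$, and retain only those $p$ with $U_p\ne\emptyset$. These sets have bounded overlap, so $\sum_p|U_p|\ll1$. By piecewise monotonicity, each $U_p$ is a union of $O(1)$ intervals, and
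\begin{equation}\label{eq:curve}
\#\{p':|p'-p|\le d\}\ll1+d.
\end{equation}
In particular there are $O(K)$ values of $p$.

Compose a smooth partition of unity on $\R^2$ with $\mathbf a/\delta$. This gives functions $\alpha_p\ge0$ on $[-\frac74,\frac74]$, supported in $U_p$, with sum $1$ and $\alpha_p^{(k)}\ll K^k$. Likewise write $\beta=\sum_{q\in\Z}\beta_q$, where $\beta_q\ge0$ is supported in $|v-\delta q|\le\delta$ and $\beta_q^{(k)}\ll\delta^{-k}\le K^k$. Only $|\delta q|\le\frac15$ occurs.

Call $(p,q)$ a \emph{cell}. Its frequency and its multiplicity are
$$
\nu_{p,q}=\delta p+\mathbf n(\delta q),\qquad \mu(p,q)=\#\{(p',q'):|\nu_{p',q'}-\nu_{p,q}|\le\delta\}.
$$

\begin{lem}\label{lem:mult}
We have $\mu(p,q)\ll1/\delta$, and $\delta\sum_q\mu(p,q)\ll\log(1/\delta)$ for every $p$.
\end{lem}
\begin{proof}
We are counting solutions of
$$\mathbf n(\delta q)-\mathbf n(\delta q')=\delta(p'-p)+O(\delta).$$
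They require $d=|p'-p|\ll1/\delta$, and $p,q,p'$ leave $O(1)$ choices of $q'$. With \eqref{eq:curve} this gives the first bound.

Now fix $p$ and $p'$. The left side is a chord of an arc shorter than a quarter of the circle. Its direction determines the angle halfway between its endpoints up to $O(1/(1+d))$. Its length determines the angle between them up to $O(\delta)$. So there are $O(\delta^{-1}/(1+d))$ pairs $(q,q')$. Sum over $p'$ using \eqref{eq:curve}.
\end{proof}

For $\mu=1,2,4,\dots$, the \emph{class $\mu$} consists of the cells with $\mu\le\mu(p,q)<2\mu$. There are $O(\log L)$ classes. Any disc of radius $\delta/2$ contains at most $2\mu$ frequencies of the class $\mu$.

Define $\widetilde S_\mu$, $Z_\mu$ and $\tilde\kappa_{j,\mu}$ as in \S\ref{sec:count}, but with $\beta(v)$ replaced by the sum of $\alpha_p(u)\beta_q(v)$ over the class. Summed over $\mu$, they give back $\widetilde S$, $Z$ and $\tilde\kappa_j$. The weights are non-negative, so $\widetilde S_\mu$ is monotone, and \eqref{eq:perron} and \eqref{eq:res} hold for each class.

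By Lemma \ref{lem:mult}, the sum of $\delta|U_p|$ over the class is $O(\mu^{-1}\log L)$. There are $O(K^2)$ cells in all. Hence \eqref{eq:sp2} gives
\begin{equation}\label{eq:mass}
\widetilde S_\mu(2^JeL)\ll L^\vep\big(L/\mu+K^2(LY)^{1/2}\big).
\end{equation}

\subsection{Orthogonality within a class}

\begin{lem}\label{lem:orth}
On the line $\sigma=\sigma_0$,
$$
\|Z_\mu(s)\|_D\ll(\mu\delta Y)^{1/2}\big(|s|^{1/2}+K^2|s|^{-1/2}+K^3|s|^{-3/2}\big).
$$
\end{lem}
\begin{proof}
Put
$$N=|s|+K,\qquad C_0=\frac{N^2}{|s|},\qquad\rho=\frac1{\delta\max(|s|,K^2)}\le\frac1{\Lambda K}.$$
Let $\tau'=\tau$ if $|\tau|\ge1$, and $\tau'=1$ otherwise. Then $Z_\mu(s)=\sum e^{-i\tau'\nu_{p,q}\cdot z}\,W_{p,q}(z)$, summed over the class, where $W_{p,q}=Z(s;A_p,B_q)$ and
$$
A_p=\alpha\,\alpha_p\,e^{i\tau'\delta p\cdot z-s\Phi_1},\qquad B_q=\beta_q\,e^{i\tau'\mathbf n(\delta q)\cdot z-s\Phi_2}.
$$
We claim that for $z\in3D$ and every $z$-derivative $\partial^k$ of order $k\le2$,
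\begin{equation}\label{eq:W}
\sum_{p,q}|\rho^k\partial^kW_{p,q}(z)|^2\ll\delta YC_0.
\end{equation}

On the supports of $A_p$ and $B_q$, the exponents have first $z$-derivatives $O(|s|\delta+\Lambda)=O(\rho^{-1})$. Their second $z$-derivatives are $O(|s|\Lambda^2)=O(\rho^{-2})$. So for $k\le2$ the functions $\rho^k\partial^kA_p$ and $\rho^k\partial^kB_q$ are bounded, and each derivative in $u$ or $v$ costs a factor $O(N)$. By Leibniz's rule, it suffices to bound $\sum_{p,q}|Z(s;A_p',B_q')|^2$ for functions $A'_p,B'_q$ with these properties and the same supports.

Such functions satisfy
$$\|A_p'\|_N\ll|U_p|^{1/2},\qquad\Big\|\sum_q\epsilon_qB'_q\Big\|_N\ll\delta^{1/2}\quad\text{whenever}\quad\sum_q|\epsilon_q|^2=1.$$
Remove the terms with $c^2<C_0$ from each series. By \eqref{eq:bil} and duality in $q$, what remains has sum of squares $O(\sum_pYC_0|U_p|\delta)=O(\delta YC_0)$.

For the removed terms use \eqref{eq:sp1}. There are $O(C)$ terms with $c^2\asymp C$. Each belongs to $O(1)$ cells, and each cell contains $O(Y(1+\delta C))$ of them. Their contribution therefore has $\ell^2$-norm over $(p,q)$ at most
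$$O\big(C^{1/2-\sigma_0}\,(Y(1+\delta C))^{1/2}\big).$$
Since $\delta C_0\ge\delta K\ge1$, summation over dyadic $C<C_0$ proves \eqref{eq:W}.

Now let $D'\subset3D$ be a disc of radius $\rho$. Sobolev's inequality in a second variable $z'$ gives, for $z\in D'$,
$$
|Z_\mu(s)|^2\ll\sum_{\partial^k,\ k\le2}\frac1{|D'|}\int_{D'}\Big|\sum e^{-i\tau'\nu_{p,q}\cdot z}\rho^k\partial^kW_{p,q}(z')\Big|^2dz'.
$$
We average over $z\in D'$ using the large sieve. This states that the mean square of $\sum a_ne^{i\lambda_n\cdot z}$ over $D'$ is $O(H\sum|a_n|^2)$, provided no disc of radius $1/\rho$ contains more than $H$ of the $\lambda_n$. Here $1/(\rho|\tau'|)\asymp\delta(1+K^2/|s|)$, so we may take $H\ll\mu(1+K^2/|s|)^2$. Covering $D$ by such discs $D'$, we obtain from \eqref{eq:W}
$$
\|Z_\mu(s)\|_D^2\ll\mu\delta Y\Big(1+\frac{K^2}{|s|}\Big)^2\frac{(|s|+K)^2}{|s|},
$$
which is the lemma.
\end{proof}

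\subsection{Proof of Proposition \ref{prop:avg}}
By Lemma \ref{lem:mult}, $\mu\delta\ll1$ for every non-empty class. We may therefore choose
$$T_\mu\asymp\frac{K^2}{\mu\delta},\qquad T_\mu\ge K^2.$$
Apply \eqref{eq:perron} to the class $\mu$ with $T=T_\mu$, and sum over $\mu$. In the residues, and in the range $|\tau|\le K^2$ of the integral, write $\hat\varphi(\pm s/T_\mu)=1+O(|s|/T_\mu)$. The terms coming from the $1$ recombine to $\tilde\kappa_j$ and $Z(s)$. Thus
\begin{align*}
\sup_{t\le L}|\widetilde E(t)|\ll{}&L^{\sigma_0}\int_{|\tau|\le K^2}\frac{|Z(s)|}{|s|}\,d\tau
+\sum_\mu\frac{L^{\sigma_0}}{T_\mu}\int_{|\tau|\le K^2}|Z_\mu(s)|\,d\tau\\
&+\sum_\mu L^{\sigma_0}\int_{|\tau|>K^2}\frac{|Z_\mu(s)|}{|s|(1+|s|/T_\mu)}\,d\tau
+\sum_\mu\frac1{T_\mu}\sum_j|\tilde\kappa_{j,\mu}|L^{s_j}.
\end{align*}
We estimate the four terms in the norm $\|\cdot\|_D$, the last three one class at a time.

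The first is $O(L^{\sigma_0}Y^{1/2}K)$ by \eqref{eq:Zbd}. By Lemma \ref{lem:orth}, the second is $O(L^{\sigma_0}Y^{1/2}K^3/T_\mu)$ and the third is $O(L^{\sigma_0}(\mu\delta YT_\mu)^{1/2})$. All three are $O(L^\vep\mathcal B)$. By \eqref{eq:res}, \eqref{eq:mass} and Lemma \ref{lem:orth}, the fourth is
$$
\ll\frac{L^\vep}{T_\mu}\Big(\frac L\mu+K^3(LY)^{1/2}\Big)\ll L^\vep\Big(\frac{\delta L}{K^2}+K(LY)^{1/2}\Big)\ll L^\vep\mathcal B,
$$
in view of \eqref{eq:K}. This proves \eqref{eq:goal}, and with it the proposition.\qed

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

Let $\kappa_{j,P}^\pm$ and $E_P^\pm$ be the coefficients and the remainder that Proposition \ref{prop:ms} attaches to $S_P^\pm$. Define
$$
\kappa_j(\xi)=\sum_P\big(\kappa_{j,P}^-\lambda_-^{s_j}-\kappa_{j,P}^+\lambda_+^{s_j}\big).
$$
The series converges absolutely by \eqref{eq:conv}. By Lemma \ref{lem:vol},
$$
\kappa_0(\xi)=\frac1V\sum_M\int_{I_b}\Big(\frac1{F_-}-\frac1{F_+}\Big)dx=\frac\pi VR_2(\xi).
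$$

A piece omitted from $\sum'$ has $\lambda_\pm X\ll1$, by \eqref{eq:piece}. Its main terms are therefore $O(Y_P^{1/2}(\lambda_\pm X)^{1/2+\vep})$, and by \eqref{eq:conv} these sum to $O(X^{1/2+\vep})$. Replacing $X\pm C$ by $X$ changes the sum of the main terms by $O(1)$. Lemma \ref{lem:dec} now gives
\begin{equation}\label{eq:final}
\cE_Q\ll X^{1/2+\vep}+\sideset{}{'}\sum_{P}\sum_\pm\Big(|E_P^\pm(\lambda_\pm(X+C))|+|E_P^\pm(\lambda_\pm(X-C))|\Big).
\end{equation}

Over $X_0\le X\le4X_0$, each summand has root mean square $O(1+Y_P^{1/2}(\lambda_\pm X_0)^{1/2+\vep})$. This is Proposition \ref{prop:ms} if $\lambda_\pm X_0\ge2$. Otherwise it follows from $S_P^\pm\ll1$ and $\kappa^\pm_{j,P}\ll Y_P^{1/2}$. By Minkowski's inequality and \eqref{eq:conv}, the root mean square of $\cE_Q$ is $O(X_0^{1/2+\vep})$, which is \eqref{eq:thm1}. The last assertion of the theorem follows from Chebyshev's inequality on dyadic intervals.\qed

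\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

Let $\gw$ range over a slightly larger closed disc of regular points containing $\Omega$. For each $M$ the case in \eqref{eq:I} is constant on this disc. So the pieces can be labelled independently of $\gw$, and $x_*$ and $r$ depend smoothly on $\gw$. We choose $\lambda_\pm$ independent of $\gw$.

We check that the data of $S_P^\pm$ move at a speed $\Lambda\asymp1/r$. In the hyperboloid model, the unit vector at $\gw$ pointing to $M\gw$ is
$$\frac{M\gw-(\cosh\ell)\,\gw}{\sinh\ell},$$
and the matrix entries of $M$ are $O(\sinh\ell)$. Hence $\ell$ and $g_M$ have bounded $\gw$-derivatives of every order, uniformly in $M$. For large $b$, the product $bx_-$ is a positive smooth function of $1/b$ up to and including $0$. So the derivatives of $x_*$, $\log r$ and $\log F$ are bounded too, and $F$ is rational in $x$ of degree at most $4$. Finally,
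$$
g(\gw)^{-1}g(\gw_0)=a_{-\log r(\gw)}\Big[n_{-x_*(\gw)}\,g_M(\gw)^{-1}g_M(\gw_0)\,n_{x_*(\gw_0)}\Big]a_{\log r(\gw_0)}.
$$
The bracket has bounded derivatives and is the identity at $\gw=\gw_0$. Thus the product has derivatives $O(1/r)$, and differs from the identity by $O(d(\gw,\gw_0)/r)$. We may therefore take $\Lambda$ to be a large constant times the value of $1/r$ at the centre of $\Omega$.

Now let $X_0\le X\le4X_0$ in \eqref{eq:final}. The terms with $\lambda_\pm X_0<1$ contribute $O(X_0^{1/2+\vep})$, as in \S\ref{sec:thm1}. To the others we apply Proposition \ref{prop:avg} with $L=5\lambda_\pm X_0$. By \eqref{eq:piece},
$$
\Lambda^{1/2}L^{5/4}Y_P^{3/4}+LY_P\ll r^{-1/2}\Big(\frac{rX_0}b\Big)^{5/4}\Big(\frac{Y_M}{br}\Big)^{3/4}+\frac{X_0Y_M}{b^2}\ll\frac{X_0^{5/4}Y_M}{b^2}.
$$
So there are functions $e_P(\gw)\geq0$ with $\int_\Omega e_P^2\,d\gw\ll X_0^\vep$ such that
$$
\sup_{X_0\le Q^2\le4X_0}|\cE_Q|\ll X_0^{1/2+\vep}+X_0^{5/8}\sum_P\frac{Y_M^{1/2}e_P}{b}.
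$$
Here $b\ll X_0^{1/2}$, and there are $O(\log X_0)$ pieces for each $M$. By Cauchy--Schwarz and Lemma \ref{lem:YM}, at every $\gw\in\Omega$ we have
$$
\Big(\sum_P\frac{Y_M^{1/2}e_P}b\Big)^2\le\Big(\sum_P\frac{Y_M}b\Big)\Big(\sum_P\frac{e_P^2}b\Big)\ll X_0^\vep\sum_P\frac{e_P^2}b.
$$
Each $b$ varies by a bounded factor on $\Omega$, and $\sum_P1/b\ll\log^2X_0$. Integration over $\Omega$ proves \eqref{eq:thm2L2}.

By \eqref{eq:thm2L2}, Chebyshev's inequality and the Borel--Cantelli lemma along $Q=2^k$, the bound \eqref{eq:thm2} holds for almost every $\gw\in\Omega$. Countably many such discs cover the regular points, and it is enough to treat countably many $\vep$. This completes the proof.\qed

\end{document}
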